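\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}

\title{One corner makes the isometries of a\\ convex Jordan curve affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorems of Cabello S\'anchez on
isometries between spheres, and between convex Jordan curves, of non-smooth
normed planes. The two extreme supporting functionals at a corner of the norm
form a system of coordinates, and a comparison of nearby parallel chords shows
that in such coordinates the isometry is a translation.

The proof needs fewer hypotheses than the original one. If the norm of a plane
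$X$ fails to be differentiable at some nonzero point, then every isometry from
a convex Jordan curve of $X$ into any normed plane is affine.
\end{abstract}

\noindent{\em Keywords: Tingley's Problem; normed planes; convex curves;
supporting functionals.}

\noindent{\em 2020 Mathematics Subject Classification: 46B04, 52A10, 52A21.}

\section{Introduction}

Mazur and Ulam \cite{MU} proved in 1932 that surjective isometries between real
normed spaces are affine, and Mankiewicz \cite{Man} obtained the same conclusion
for surjective isometries between convex bodies. In 1987, Tingley \cite{Tin}
asked whether the unit spheres are already enough. The question makes equal
sense for the boundaries of arbitrary convex bodies.

In the plane, Cabello S\'anchez \cite[Theorems 1.1 and 1.2]{CS} answered both
questions for norms with finitely many corners. Let us say that a normed plane
satisfies $(*)$ if its unit sphere has finitely many points of
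non-differentiability, and more than three. His results are the following:

\smallskip
{\em If $X$ and $Y$ are normed planes and $X$ satisfies $(*)$, then every
isometry $S_X\to S_Y$ is linear.}

\smallskip
{\em If $X$ and $Y$ are strictly convex and satisfy $(*)$, then every isometry
from a piecewise $C^1$ convex Jordan curve $C_X\subset X$ to a piecewise $C^1$
curve $C_Y\subset Y$ is affine, and its existence forces $X$ and $Y$ to be
isometric.}

\smallskip
His proof begins with metric characterisations of the smooth points of the
spheres and of the curves. It then shows that chords in the direction of a
corner are sent to parallel chords. Finally, it recovers the norm and the
isometry from inscribed triangles and zigzags of chords in two such directions,
which involves several cases. For spheres that are not strictly convex it relies
on \cite{CSref}.

More general results followed. Banakh and Cabello S\'anchez \cite{BCS} solved
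Tingley's Problem for all non-smooth planes, and Banakh \cite{Ban}, using their
theorem, solved it for all planes. A recent preprint of OpenAI \cite{OAI} treats
the spheres of all real Banach spaces, by means of an extremal configuration of
chords and a fixed point theorem. For boundaries of convex bodies, a preprint of
Nakamura and Tanaka \cite{NT} states this:

\smallskip
{\em A surjective isometry between the boundaries of two convex bodies in
finite-dimensional normed spaces extends to an affine isometry.}

\smallskip
\noindent The earlier version of \cite{NT}, which shows only that spaces with
isometric spheres are linearly isometric, rests on Lipschitz extensions,
Rademacher's Theorem and integral identities for Jacobian minors. We quote the
later version for its statement and have not examined its proof.

Our purpose is to prove the two theorems of \cite{CS} directly, using only
supporting functionals and elementary facts about functions of one real
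variable. None of the results above is used. We obtain them in the following
stronger form, where isometries are not assumed to be onto.

\begin{theorem}\label{spheres}
Let $X$ and $Y$ be normed planes, and suppose that the norm of $X$ is not
differentiable at some point of $S_X$. Then every isometry $\tau:S_X\to S_Y$ is
the restriction of a linear isometry of $X$ onto $Y$.
\end{theorem}

\begin{theorem}\label{curves}
Let $X$ and $Y$ be normed planes, and suppose that the norm of $X$ is not
differentiable at some point of $S_X$. If $C\subset X$ is a convex Jordan curve,
then every isometry $\tau:C\to Y$ is the restriction of an affine isometry of
$X$ onto $Y$.
\end{theorem}

For onto isometries, Theorem~\ref{spheres} is the main result of \cite{BCS}.
Here it will be an immediate consequence of Theorem~\ref{curves}. The latter
requires no strict convexity, no bound on the number of corners and no
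smoothness of $C$. Unlike \cite{CS} and \cite{NT}, it also assumes nothing about
the image $\tau(C)$.

Three ideas in the proof come from earlier work. Following the chords parallel
to a corner is the central idea of \cite{CS}. Countability and connectedness are
used to show that their images are parallel in \cite[Proposition 4.2]{BCS}. The
observation that the one-sided derivatives of a distance determine the tangent
vector appears, for spheres with exactly two corners, in
\cite[Lemma 5.2]{BCS}.

The simplification has two sources. First, inequality \eqref{key} below detects
corners of $Y$ without differentiating either curve, so there is no need to
recognise smooth points or to use arc length. Second, we take the extreme
supporting functionals at a corner as coordinates. This yields a formula for
$\tau$ from a single family of chords, so the triangles, the zigzags and the
separate treatment of norms that are not strictly convex all disappear.

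\subsection{Notations and background}

A {\em normed plane} is a two-dimensional real normed space $Z$. Its unit sphere
is $S_Z$ and its dual is $Z^*$. A {\em convex Jordan curve} is the boundary of a
compact convex set with nonempty interior. An {\em isometry} is a map that
preserves the distances given by the norms. The open interval with endpoints
$\alpha$ and $\beta$ is written $]\alpha,\beta[$.

\begin{definition}
Let $Z$ be a normed plane. For $z\in Z\setminus\{0\}$ and $w\in Z$, put
$$J(z)=\{f\in S_{Z^*}: f(z)=\|z\|\},\qquad N_z(w)=\max_{f\in J(z)}f(w).$$
We call $z$ a corner if $J(z)$ has more than one element.
\end{definition}

The corners are exactly the nonzero points where the norm is not differentiable
\cite[Theorem 25.1]{Rock}. Neither $J(z)$ nor $N_z$ changes when $z$ is
multiplied by a positive number. The set $J(z)$ is a nonempty compact convex
subset of a line, so it is a possibly degenerate segment $[f_1,f_2]$. Thus
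\begin{equation}\label{max}
N_z(w)=\max\{f_1(w),f_2(w)\},\qquad N_z(w)+N_z(-w)=|(f_1-f_2)(w)|.
\end{equation}
If $z$ is a corner, then $f_1$ and $f_2$ are different and take the same nonzero
value at $z$. Hence they form a basis of $Z^*$, and $\ker(f_1-f_2)=\R z$.

The next two facts are standard. We include their proofs for completeness.

\begin{lemma}\label{countable}
The unit sphere of a normed plane $Z$ contains at most countably many corners.
\end{lemma}

\begin{proof}
Let $z\in S_Z$ be a corner. The segment $J(z)=[f_1,f_2]$ without its endpoints
is an open arc of $S_{Z^*}$. If a functional in this arc takes the value $1$ at
$z'\in S_Z$, then $f_1(z')=f_2(z')=1$, so $z'=z$. Therefore different corners
give disjoint open arcs, and there can only be countably many of these.
\end{proof}

\begin{lemma}\label{increment}
In a normed plane, for every $u$ and every $v\neq0$,
\begin{equation}\label{lower}
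N_v(u-v)\leq\|u\|-\|v\|.
\end{equation}
Moreover, for every $z\neq 0$,
\begin{equation}\label{upper}
\|u\|-\|v\|\leq N_z(u-v)+o(\|u-v\|)\qquad\text{as }u,v\to z.
\end{equation}
\end{lemma}

\begin{proof}
Each $f\in J(v)$ satisfies $f(u-v)=f(u)-\|v\|\leq\|u\|-\|v\|$, which gives
\eqref{lower}. For \eqref{upper}, choose $f_u\in J(u)$. Then
$$\|u\|-\|v\|\leq f_u(u-v)\leq
N_z(u-v)+\operatorname{dist}(f_u,J(z))\,\|u-v\|.$$
As $u\to z$, every cluster point of $f_u$ belongs to $J(z)$. The dual sphere is
compact, so $\operatorname{dist}(f_u,J(z))\to0$.
\end{proof}

\section{Main results}

We will cut the curve by chords parallel to a corner. We first show that their
images are parallel to a corner of $Y$, and then that $\tau$ preserves, up to
constants, the coordinates attached to these two corners.

Throughout the section, $X$, $Y$, $C$ and $\tau$ are as in
Theorem~\ref{curves}. Fix a corner $x\in S_X$, write $J(x)=[f_1,f_2]$, and
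choose $e\in X$ with $(f_1-f_2)(e)=1$. Then $\{e,x\}$ is a basis of $X$, and the
compact convex set bounded by $C$ has the form
$$\{te+\lambda x:\ \alpha\leq t\leq\beta,\ m(t)\leq\lambda\leq M(t)\},$$
where $m$ is convex, $M$ is concave, and both are continuous on
$[\alpha,\beta]$. On $I=\,]\alpha,\beta[$ they are locally Lipschitz and satisfy
$m<M$. For $t\in[\alpha,\beta]$, the endpoints of the chord at level $t$ and
their images are
$$a_t=te+M(t)x,\qquad b_t=te+m(t)x,\qquad A_t=\tau(a_t),\qquad B_t=\tau(b_t).$$
With $\ell_t=M(t)-m(t)$, we have
$$a_t-b_t=\ell_tx,\qquad \|A_t-B_t\|=\ell_t,\qquad (f_1-f_2)(a_t)=t.$$
Since $\tau$ is an isometry, the following quantity can be computed in either
plane:
$$D(s,t)=\|a_t-b_s\|-\|a_s-b_s\|=\|A_t-B_s\|-\|A_s-B_s\|.$$
We will apply Lemma~\ref{increment} to both expressions as $s,t\to r\in I$. Its
error term is then $o(|t-s|)$, because
$\|A_t-A_s\|=\|a_t-a_s\|=O(|t-s|)$.

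\begin{proposition}\label{parallel}
There is a corner $y\in S_Y$ such that $A_t-B_t=\ell_ty$ for every
$t\in[\alpha,\beta]$. The endpoints $g_1,g_2$ of $J(y)$ can be labelled so that
$t\mapsto(g_1-g_2)(A_t)$ is strictly increasing on $I$.
\end{proposition}

\begin{proof}
Fix $r\in I$, put $y_r=(A_r-B_r)/\ell_r\in S_Y$, and write $J(y_r)=[g_1,g_2]$.
By \eqref{lower} in $X$ and \eqref{upper} in $Y$,
\begin{equation}\label{XY}
N_x(a_t-a_s)\leq D(s,t)\leq N_{y_r}(A_t-A_s)+o(|t-s|)
\qquad\text{as }s,t\to r.
\end{equation}
Add to this the same inequality with $s$ and $t$ interchanged. By \eqref{max},
we get
\begin{equation}\label{key}
|t-s|\leq|(g_1-g_2)(A_t-A_s)|+o(|t-s|)\qquad\text{as }s,t\to r.
\end{equation}
In particular $g_1\neq g_2$, so $y_r$ is a corner.

By Lemma~\ref{countable}, the continuous map $r\mapsto y_r$ takes at most
countably many values on the interval $I$. Hence it has a constant value $y$.
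The equality $A_t-B_t=\ell_ty$ extends to $t=\alpha,\beta$ by continuity.

We can now take $g_1$ and $g_2$ independent of $r$. By \eqref{key}, the
continuous function $t\mapsto(g_1-g_2)(A_t)$ is injective in a neighbourhood of
each point of $I$, so it is strictly monotone on $I$. If it is decreasing, we
interchange $g_1$ and $g_2$.
\end{proof}

\begin{proposition}\label{coordinates}
With $g_1,g_2$ as in Proposition~\ref{parallel}, there are $c_1,c_2\in\R$ such
that
$$g_i(\tau(p))=f_i(p)+c_i\qquad\text{for all }p\in C\text{ and }i=1,2.$$
\end{proposition}

\begin{proof}
Fix $r\in I$. By \eqref{lower} in $Y$ and \eqref{upper} in $X$,
$$N_y(A_t-A_r)\leq D(r,t)\leq N_x(a_t-a_r)+o(|t-r|)\qquad\text{as }t\to r.$$
Together with the case $s=r$ of \eqref{XY}, this gives
$$\max_{i=1,2}g_i(A_t-A_r)=\max_{i=1,2}f_i(a_t-a_r)+o(|t-r|).$$
Both $(g_1-g_2)(A_t)$ and $(f_1-f_2)(a_t)$ increase with $t$. So both maxima are
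attained at $i=1$ when $t>r$, and at $i=2$ when $t<r$. Consider the continuous
functions $h_i(t)=g_i(A_t)-f_i(a_t)$ on $[\alpha,\beta]$. We have shown that the
right derivative of $h_1$ and the left derivative of $h_2$ vanish at every
$r\in I$. Therefore each $h_i$ is a constant $c_i$.

Now let $p\in C$, and write $p=a_t-\lambda x$ with $t\in[\alpha,\beta]$ and
$0\leq\lambda\leq\ell_t$. Since $\|g_i\|=1$,
$$g_i(A_t-\tau(p))\leq\|a_t-p\|=\lambda,\qquad
g_i(\tau(p)-B_t)\leq\|p-b_t\|=\ell_t-\lambda.$$
The left-hand sides add up to $g_i(\ell_ty)=\ell_t$, so both inequalities are
equalities. Thus
\[
g_i(\tau(p))=g_i(A_t)-\lambda=f_i(a_t)+c_i-\lambda=f_i(p)+c_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
The pairs $\{f_1,f_2\}$ and $\{g_1,g_2\}$ are bases of $X^*$ and $Y^*$. So there
are a linear isomorphism $T:X\to Y$ and a vector $c\in Y$ with $g_i\circ T=f_i$
and $g_i(c)=c_i$ for $i=1,2$. Proposition~\ref{coordinates} says that
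$\tau(p)=Tp+c$ for all $p\in C$. In particular, $\|T(p-q)\|=\|p-q\|$ for all
$p,q\in C$. Any line through a point of the open region bounded by $C$ meets $C$
twice, so every vector of $X$ is a multiple of some such $p-q$. Hence $T$ is an
isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
By Theorem~\ref{curves} with $C=S_X$, we have $\tau(p)=Tp+c$, where $T$ is a
linear isometry of $X$ onto $Y$. Then $S_Y+c=\tau(S_X)\subset S_Y$, and so
$S_Y+nc\subset S_Y$ for every positive integer $n$. As $S_Y$ is bounded, $c=0$.
\end{proof}

\begin{remark}
The hypothesis that $Y$ is a plane cannot be dropped: the map
$(p_1,p_2)\mapsto(p_1,p_2,|p_1|)$ is a non-affine isometry from the sphere of
$\ell_\infty^2$ into the sphere of $\ell_\infty^3$. The corner is essential to
the method, because it provides the two coordinates. In particular, the argument
does not recover the results of \cite{Ban,NT,OAI} for smooth norms or in higher
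dimensions.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Ban}
T.~Banakh, Every 2-dimensional Banach space has the Mazur--Ulam property,
{\em Linear Algebra Appl.} 632 (2022), 268--280.

\bibitem{BCS}
T.~Banakh and J.~Cabello S\'anchez, Every non-smooth 2-dimensional Banach space
has the Mazur--Ulam property, arXiv:2103.09266 (2021).

\bibitem{CSref}
J.~Cabello S\'anchez, A reflection on Tingley's problem and some applications,
{\em J. Math. Anal. Appl.} 476 (2019), 319--336.

\bibitem{CS}
J.~Cabello S\'anchez, Linearity of isometries between convex Jordan curves,
arXiv:2102.11226 (2021).

\bibitem{Man}
P.~Mankiewicz, On extension of isometries in normed linear spaces,
{\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} 20 (1972),
367--371.

\bibitem{MU}
S.~Mazur and S.~Ulam, Sur les transformations isom\'etriques d'espaces
vectoriels norm\'es, {\em C. R. Acad. Sci. Paris} 194 (1932), 946--948.

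\bibitem{NT}
J.~Nakamura and R.~Tanaka, Affine rigidity of convex boundaries in
finite-dimensional normed spaces, arXiv:2609.31096 (2026). Earlier version:
Rigidity of unit spheres in finite-dimensional real normed spaces.

\bibitem{OAI}
OpenAI, A positive solution to Tingley's problem, preprint, September 23, 2026,
\url{https://github.com/openai/math}.

\bibitem{Rock}
R.~T. Rockafellar, {\em Convex Analysis}, Princeton University Press, 1970.

\bibitem{Tin}
D.~Tingley, Isometries of the unit sphere, {\em Geom. Dedicata} 22 (1987),
371--378.

\end{thebibliography}

\end{document}
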